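\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\col}{col}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZ}{\mathbb{Z}_{\ge 0}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\Sd}{\mathcal{S}_d}
\newcommand{\Mnm}{\mathbf{M}_{n,m}}
\newcommand{\MNM}{\mathbf{M}_{N,M}}
\newcommand{\Ynm}{Y_{n,m}}
\newcommand{\YNM}{Y_{N,M}}
\newcommand{\hor}{\mathtt{h}}
\newcommand{\ver}{\mathtt{v}}
\newcommand{\beps}{\bar\epsilon}

\title[Dyck paths and invariant subsets]{Dyck Paths and Invariant Subsets in the Non Relatively Prime Case: a Short Proof}
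\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gorsky, Mazin and Vazirani that matches $(dn,dm)$-Dyck paths with equivalence classes of invariant subsets of $\Z$ and factors the sweep map through this correspondence. The tools are the rearrangement inequality and loop erasure. The bijectivity of the sweep map on rational Dyck paths, which the original proof takes as an input, is obtained as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Rational Catalan combinatorics studies the set $\YNM$ of $(N,M)$-Dyck paths. These are the paths from $(M,0)$ to $(0,N)$ with steps $\hor=(-1,0)$ and $\ver=(0,1)$ that stay weakly below the segment joining their ends. Throughout, $d=\gcd(N,M)$, $N=dn$ and $M=dm$. Let $\MNM$ be the set of cofinite subsets of $\ZZ$ that contain $0$ and are stable under adding $N$ and $M$. For $d=1$ the two sets are related as follows:
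\begin{itemize}
\item[(a)] There is a bijection $\CD:\Mnm\to\Ynm$, found by Anderson \cite{A} in the language of simultaneous cores.
\item[(b)] Gorsky and Mazin \cite{GM} introduced a second map $\CG:\Mnm\to\Ynm$. The composition $\CG\circ\CD^{-1}$ is the sweep map $\zeta$ of Armstrong, Loehr and Warrington \cite{ALW}.
\item[(c)] Thomas and Williams \cite{TW} showed that $\zeta$, and with it $\CG$, is a bijection.
\end{itemize}

For $d>1$ the set $\MNM$ is infinite. Gorsky, Mazin and Vazirani \cite{GMV} restored the picture by passing to the classes of an equivalence relation $\sim$, recalled in Section \ref{sec-equiv}. (Cofiniteness is tacit in \cite{GMV} and explicit in \cite{GMO}.) Splitting a subset by remainders modulo $d$ and normalizing the pieces gives a map $\beps:\MNM\to(\Mnm)^d/\Sd$ to unordered $d$-tuples. The purpose of this note is to give a simpler proof of their main result.

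\begin{theorem}[\cite{GMV}]\label{main}
Let $N,M$ be positive integers. The maps $\CG$ and $\beps$ are constant on equivalence classes, and there is a map $\CD:\MNM/\mathord\sim\to\YNM$ with the following properties:
\begin{itemize}
\item[(a)] Both $\CD$ and $\CG$ are bijections from $\MNM/\mathord\sim$ to $\YNM$.
\item[(b)] One has $\zeta=\CG\circ\CD^{-1}$.
\item[(c)] Put $\col_d=\CD^d\circ\beps\circ\CD^{-1}:\YNM\to(\Ynm)^d/\Sd$. The steps of any $D\in\YNM$ can be colored by $\Z/d\Z$, with $n+m$ steps of each color, so that the following holds. After translations by integer multiples of $(m,-n)$, the connected components of each color join into an $(n,m)$-Dyck path, read cyclically. These $d$ paths form $\col_d(D)$.
\end{itemize}
\end{theorem}

The cyclic reading in (c) is implicit in \cite{GMV}, where a color is one period of a periodic path. Example \ref{ex-cyclic} shows that it is necessary.

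The proof in \cite{GMV} finds the minimal point of a polyhedron of shifts, encodes the classes by labeled acyclic digraphs, glues a path from each digraph, and inverts the gluing by induction. For the bijectivity of $\CG$ it relies on \cite{TW}, where a preimage under $\zeta$ is built by an iterative algorithm. The later treatments of $\zeta$ by Garsia and Xin \cite{GX} and by Wang, Xin and Zhang \cite{WXZ} also analyze such an algorithm.

We need none of these steps. We construct two injections
\[
\YNM\longrightarrow\MNM/\mathord\sim\ \stackrel{\CG}{\longrightarrow}\ \YNM ,
\]
and both are bijective because $\YNM$ is finite. The first is given by erasing loops. The injectivity of the second is the equality case of the rearrangement inequality (Proposition \ref{fibers}).

Several ingredients have antecedents. The closest to Proposition \ref{fibers} is the work of McCammond, Thomas and Williams \cite{MTW} on parking functions (see also Nelson \cite{N}). They use the fact that translating and then sorting vectors does not increase Euclidean distance. Loop erasure is classical \cite{L,V}, and the loops erased here are instances of the ``good intervals'' of \cite{GMV}. Lemma \ref{minimal} corresponds to the minimal representatives of \cite{GMV} and to the extremal property of successful partitions in \cite{TW}. Its proof is a variant of the last exit argument for Eulerian circuits \cite{AB}. No result from these papers is assumed below.

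\section{Relatively prime case}

Call a set $\Gamma\subset\Z$ \emph{$(n,m)$-invariant} if it is nonempty, bounded below, and stable under adding $n$ and $m$. Its \emph{generators} are the elements of $\Gamma\setminus(\Gamma+n)$, one in each class modulo $n$. Its \emph{cogenerators} are the elements of $(\Gamma-m)\setminus\Gamma$, one in each class modulo $m$. Together they form the \emph{skeleton} $(\Gamma-m)\setminus(\Gamma+n)$. It has $n+m$ elements, the smallest being $\min\Gamma-m$.

\begin{definition}
We consider walks on $\Z$ with steps $\hor:x\mapsto x+n$ and $\ver:x\mapsto x-m$. The \emph{rank} of a step is the integer at which it starts. A \emph{loop} is a nonempty closed walk, up to cyclic rotation, whose steps have distinct ranks.
\end{definition}

The next lemma is the standard dictionary of the coprime case. Part (a) is a form of the existence of balanced intervals in \cite{GMV}.

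\begin{lemma}\label{loops}
\textup{(a)} Every loop has $n$ steps $\ver$ and $m$ steps $\hor$.

\textup{(b)} Let $\Gamma$ be $(n,m)$-invariant. The steps $\ver$ starting at its generators and the steps $\hor$ starting at its cogenerators form a loop. Every loop comes from a unique $\Gamma$.
\end{lemma}

\begin{proof}
(a) By coprimality a loop has $kn$ steps $\ver$ and $km$ steps $\hor$ for some $k\ge1$. Count the steps $\ver$ in each window of $n+m$ cyclically consecutive steps. The count has average $n$ and changes by at most one when the window slides, so it equals $n$ for some window. That window is a closed walk. Since the ranks in a loop are distinct, $k=1$.

(b) If $a$ is a generator and $b$ is a cogenerator, then $a-m$ and $b+n$ lie in $(\Gamma-m)\setminus(\Gamma+n)$. They are different, because $a-n\notin\Gamma$ and $b+m\in\Gamma$. So the steps permute the skeleton. Each cycle of this permutation is a loop, and by (a) there is only one cycle.

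Conversely, let $a_j$, $j\in\Z/n\Z$, be the ranks of the steps $\ver$ of a loop, in cyclic order. Then $a_{j+1}=a_j-m+k_jn$, where $k_j\ge0$ counts the steps $\hor$ in between. Hence the $a_j$ are distinct modulo $n$, and the only candidate with these generators is $\Gamma=\bigsqcup_j(a_j+n\ZZ)$. The progression $a_j-m+n\ZZ$ consists of the ranks of those $k_j$ steps $\hor$, followed by $a_{j+1}+n\ZZ$. Taking the union over $j$, we see that $\Gamma-m\supset\Gamma$ and that the difference is the set of ranks of the steps $\hor$.
\end{proof}

To turn paths into walks, for any $d$, give the lattice point $(X,Y)$ the rank
\[
dmn-m-nX-mY .
\]
A box has the rank of its bottom right corner. Two points have equal rank exactly when they differ by an integer multiple of $(m,-n)$. Recording ranks identifies $\YNM$ with the set of walks of length $N+M$ from $-m$ to $-m$ that never go below $-m$. The resulting ranks of steps and boxes are those of \cite{GMV}. We also identify a path with its word in $\hor$ and $\ver$.

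For $d=1$ and $\Gamma\in\Mnm$, the path $\CD(\Gamma)$ is by definition the boundary of the diagram formed by the boxes of the rectangle $[0,m]\times[0,n]$ with ranks in $\Gamma$.

\begin{corollary}\label{coprime}
For any $(n,m)$-invariant $\Gamma$, the word $\CD(\Gamma-\min\Gamma)$ is the loop of $\Gamma$ read from its smallest rank.
\end{corollary}

\begin{proof}
We may assume that $\min\Gamma=0$. The smallest rank is then $-m$, so the loop read from there is a Dyck path. In each row, the boxes just left and right of this path have ranks $a\in\Gamma$ and $a-n\notin\Gamma$, where $a$ is a generator. Since $\Gamma+n\subset\Gamma$, the boxes with ranks in $\Gamma$ are exactly those to the left of the path.
\end{proof}

\section{Non-relatively prime case}

\subsection{Sweep map}

Put $L=N+M$.

\begin{definition}
The \emph{sweep order} lists the steps of $D\in\YNM$ by increasing rank. Among steps of equal rank, those traversed later come first. The word obtained in this way is $\zeta(D)$.
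\end{definition}

For $\Delta\in\MNM$ and $0\le c<d$, set $\Delta_c=\{x\in\Z: dx+c\in\Delta\}$. This identifies $\MNM$ with the set of $d$-tuples of $(n,m)$-invariant subsets of $\ZZ$ such that $0\in\Delta_0$. By definition, $\beps(\Delta)$ is the unordered tuple of the sets $\Delta_c-\min\Delta_c$.

The \emph{generators} and \emph{cogenerators} of $\Delta$ are the elements of $\Delta\setminus(\Delta+N)$ and of $(\Delta-M)\setminus\Delta$. They are the numbers $dx+c$ with $x$ a generator, respectively a cogenerator, of $\Delta_c$. Together they form the \emph{skeleton}
\[
S=\{x_1<x_2<\dots<x_L\},\qquad x_1=-M,
\]
with \emph{parts} $S_c=S\cap(d\Z+c)$.

\begin{definition}
Put $\CG(\Delta)=w_1\cdots w_L$, where $w_i=\ver$ if $x_i$ is a generator and $w_i=\hor$ otherwise.
\end{definition}

In formulas, $\hor$ stands for $n$ and $\ver$ for $-m$. Lemma \ref{loops}(b), applied to each $\Delta_c$, shows that
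\begin{equation}\label{pi}
x_{\pi(i)}=x_i+dw_i
\end{equation}
defines a permutation $\pi$ of $\{1,\dots,L\}$ whose cycles are the index sets of the parts $S_c$. In particular,
\[
d(w_1+\dots+w_k)=(x_{\pi(1)}+\dots+x_{\pi(k)})-(x_1+\dots+x_k)\ge0
\]
for all $k$, with equality for $k=L$. Thus $\CG(\Delta)\in\YNM$.

\subsection{Equivalence relation}\label{sec-equiv}

We mark with a prime the objects attached to a second subset $\Delta'\in\MNM$.

\begin{definition}[\cite{GMV}]
One writes $\Delta\sim\Delta'$ if the parts of $S$ can be slid onto the parts of $S'$ without collisions, keeping $S_0$ fixed. That is, there are a permutation $\sigma$ of $\{0,\dots,d-1\}$ fixing $0$ and continuous functions $\phi_c:[0,1]\to\mathbb{R}$, with $\phi_0\equiv0$ and $\phi_c(0)=0$, such that the sets $S_c+\phi_c(t)$ are pairwise disjoint for every $t$ and $S_c+\phi_c(1)=S'_{\sigma(c)}$.
\end{definition}

\begin{proposition}\label{fibers}
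One has $\Delta\sim\Delta'$ if and only if $\CG(\Delta)=\CG(\Delta')$. In this case $\pi=\pi'$ and $\beps(\Delta)=\beps(\Delta')$.
\end{proposition}

\begin{proof}
Suppose that $\Delta\sim\Delta'$. An element of a part is a generator exactly when it is the largest element of that part in its class modulo $N$. So the translation $S_c\to S'_{\sigma(c)}$ matches generators with generators and cogenerators with cogenerators. Hence $\Delta'_{\sigma(c)}$ is a translate of $\Delta_c$, and $\beps(\Delta)=\beps(\Delta')$. Points that move without collisions keep their order, so $\CG(\Delta)=\CG(\Delta')$.

Conversely, suppose that $\CG(\Delta)=\CG(\Delta')$. By \eqref{pi},
\begin{equation}\label{diff}
x'_{\pi'(i)}-x_{\pi(i)}=x'_i-x_i\qquad\text{for all } i.
\end{equation}
Square this identity and sum over $i$. The pure squares cancel, and with $\tau=\pi'\pi^{-1}$ we are left with
\[
\sum_j x_jx'_{\tau(j)}=\sum_j x_jx'_j .
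\]
Among all permutations $\tau$, only the identity maximizes the left side. Indeed, if $j<k$ and $\tau(j)>\tau(k)$, then exchanging these two values increases the sum by $(x_k-x_j)(x'_{\tau(j)}-x'_{\tau(k)})>0$. Therefore $\pi=\pi'$.

Now \eqref{diff} says that $x'_i-x_i$ is constant on each cycle of $\pi$. So the parts of $S'$ are translates $S_c+a_c$ of the parts of $S$. Since $x_1=x'_1=-M$, we have $a_0=0$ and $S'_0=S_0$. Take $\phi_c(t)=ta_c$. At time $t$ the $i$th point is at $(1-t)x_i+tx'_i$, which is strictly increasing in $i$. No collisions occur, so $\Delta\sim\Delta'$.
\end{proof}

\subsection{From Dyck paths to equivalence classes}

Let $D\in\YNM$, viewed as a walk on $\Z$. Follow it until it first arrives at an integer that it has already visited. The steps between the two visits form a loop. Erase them, and repeat with the remaining walk from $-m$ to $-m$ until no steps are left. By Lemma \ref{loops}(a), exactly $d$ loops are erased. Color them $d-1,d-2,\dots,0$ in the order of erasure.

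By Lemma \ref{loops}(b), the loop of color $c$ comes from an $(n,m)$-invariant set $\Gamma_c$, and its smallest rank is $\min\Gamma_c-m$. All ranks are at least $-m$, and the last loop passes through $-m$. Hence $\Gamma_c\subset\ZZ$ and $0\in\Gamma_0$, so that
\[
\Phi(D):=\bigcup_{c=0}^{d-1}(d\,\Gamma_c+c)\in\MNM .
\]

\begin{lemma}\label{sweep}
Let $x_1<\dots<x_L$ be the skeleton of $\Phi(D)$. Then the $i$th step of $D$ in the sweep order has rank $\lfloor x_i/d\rfloor$, and $\CG(\Phi(D))=\zeta(D)$.
\end{lemma}

\begin{proof}
A step of rank $r$ and color $c$ gives the element $dr+c$ of the skeleton, which is a generator exactly when the step is $\ver$. It remains to check that, of two steps of equal rank, the later one has the smaller color. When a loop is about to be erased, the surviving steps up to the end of that loop have distinct ranks. So a step is erased only after all earlier steps of the same rank have been erased, and these have larger colors.
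\end{proof}

\begin{lemma}\label{minimal}
If $\Delta=\Phi(D)$ and $\Delta'\sim\Delta$, then $\lfloor x_i/d\rfloor\le\lfloor x'_i/d\rfloor$ for all $i$.
\end{lemma}

\begin{proof}
Put $r_i=\lfloor x_i/d\rfloor$ and $r'_i=\lfloor x'_i/d\rfloor$. Number the steps of $D$ in the sweep order, so that step $i$ has rank $r_i$ and letter $w_i$. Proposition \ref{fibers} and \eqref{pi} give $r_{\pi(i)}=r_i+w_i$ and $r'_{\pi(i)}=r'_i+w_i$. Hence the set $I=\{i:r_i>r'_i\}$ is stable under $\pi$.

Suppose that $I$ is nonempty. Let $i$ be the step in $I$ that $D$ traverses last, and put $j=\pi(i)\in I$. Step $i$ ends at $r_j>r'_j\ge-m$, so $D$ does not stop there. Its next step $k$ has rank $r_k=r_j$. Since $j\in I$, step $k$ is traversed later than step $j$, so $k<j$ by the definition of the sweep order. Then
\[
r'_k\le r'_j<r_j=r_k .
\]
Thus $k\in I$, contrary to the choice of $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
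By Proposition \ref{fibers}, the maps $\CG$ and $\beps$ descend to $\MNM/\mathord\sim$, and $\CG$ is injective there.

The class $C$ of $\Phi(D)$ determines $D$, as follows. Put
\[
w_1\cdots w_L=\CG(C),\qquad r_i=\min_{\Delta'\in C}\lfloor x'_i/d\rfloor .
\]
By Lemmas \ref{sweep} and \ref{minimal}, these are the letters and ranks of the steps of $D$ in the sweep order. So $D$ is retraced by the usual rule (cf.\ \cite{ALW,TW}):
\begin{itemize}
\item[$(*)$] Start at $-m$. When at $r$, take the step $w_i$, where $i$ is the largest unused index with $r_i=r$.
\end{itemize}

Thus $D\mapsto[\Phi(D)]$ and $\CG$ are injections $\YNM\to\MNM/\mathord\sim\to\YNM$. Since $\YNM$ is finite, both are bijections. Define $\CD$ to be the inverse of the first one; it is given on every class by the rule $(*)$. This proves (a), and (b) is Lemma \ref{sweep}.

For (c), use the coloring by erased loops. Each color has $n+m$ steps by Lemma \ref{loops}(a). These steps, taken in their order in $D$, form a walk on $\Z$. So each component of a color ends at the rank at which the next one begins, and the two lattice points differ by an integer multiple of $(m,-n)$. Translating the components accordingly joins the steps of color $c$ into a path that spells the loop of $\Gamma_c$. By Corollary \ref{coprime}, this path, read cyclically from its smallest rank, is the Dyck path $\CD(\Gamma_c-\min\Gamma_c)$. These $d$ paths form $\CD^d(\beps(\Phi(D)))=\col_d(D)$.
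\end{proof}

Parts (a) and (b) now give the theorem of Thomas and Williams for rational Dyck paths.

\begin{corollary}[\cite{TW}]
The map $\zeta:\YNM\to\YNM$ is a bijection for all positive $N,M$.
\end{corollary}

\begin{remark}
The definitions of $\sim$, $\CG$ and $\zeta$ are those of \cite{GMV}, and (a) and (b) force $\CD=\zeta^{-1}\circ\CG$. So the rule $(*)$ computes the same map as the gluing construction of that paper.
\end{remark}

\subsection{Examples}

In both examples $(n,m)=(3,2)$.

\begin{example}
Let $d=3$, and take the path $D$ used in \cite{GMV} to illustrate the sweep map. Loop erasure gives:
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|ccccccccccccccc}
D&\hor&\ver&\hor&\ver&\ver&\hor&\hor&\hor&\ver&\hor&\ver&\ver&\ver&\ver&\ver\\ \hline
\text{rank } r&-2&1&-1&2&0&-2&1&4&7&5&8&6&4&2&0\\
\text{color } c&2&2&2&2&2&0&0&1&1&1&1&1&0&0&0\\
3r+c&-4&5&-1&8&2&-6&3&13&22&16&25&19&12&6&0
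\end{array}
\]
The last row is the skeleton of $\Phi(D)$. Sorting the columns by this row yields $\zeta(D)=\mathtt{hhhvvhvvvvhhvvv}$. The colors $0,1,2$ spell $\mathtt{hhvvv}$, $\mathtt{hvhvv}$, $\mathtt{hvhvv}$, and these three paths form $\col_3(D)$.
\end{example}

\begin{example}\label{ex-cyclic}
Let $d=2$ and $D=\mathtt{hhhvvhvvvv}$, with ranks $-2,1,4,7,5,3,6,4,2,0$. In any coloring as in Theorem \ref{main}(c), each color is a closed walk on $\Z$. Only the rank $4$ is repeated, so one color must consist of the consecutive steps of ranks $4,7,5,3,6$. They spell $\mathtt{hvvhv}$, which is not a Dyck word. Read cyclically from the rank $3$, they give the Dyck path $\mathtt{hvhvv}$. Geometrically, one cuts the component at that point and translates its initial piece by $(-m,n)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AB} T. van Aardenne-Ehrenfest, N. G. de Bruijn. Circuits and trees in oriented linear graphs. Simon Stevin 28 (1951), 203--217.

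\bibitem{A} J. Anderson. Partitions which are simultaneously $t_1$- and $t_2$-core. Discrete Math. 248 (2002), 237--243.

\bibitem{ALW} D. Armstrong, N. Loehr, G. Warrington. Sweep maps: a continuous family of sorting algorithms. arXiv:1406.1196.

\bibitem{GX} A. Garsia, G. Xin. Inverting the rational sweep map. arXiv:1602.02346.

\bibitem{GM} E. Gorsky, M. Mazin. Compactified Jacobians and $q,t$-Catalan numbers, I. J. Combin. Theory Ser. A 120 (2013), 49--63.

\bibitem{GMO} E. Gorsky, M. Mazin, A. Oblomkov. Generic curves and non-coprime Catalans. arXiv:2210.12569.

\bibitem{GMV} E. Gorsky, M. Mazin, M. Vazirani. Rational Dyck paths in the non relatively prime case. arXiv:1703.02668.

\bibitem{L} G. Lawler. A self-avoiding random walk. Duke Math. J. 47 (1980), 655--693.

\bibitem{MTW} J. McCammond, H. Thomas, N. Williams. Fixed points of parking functions. arXiv:1901.02906.

\bibitem{N} G. Nelson. Rational parking functions and $(m,n)$-invariant sets. arXiv:2503.00181.

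\bibitem{TW} H. Thomas, N. Williams. Sweeping up zeta. arXiv:1512.01483.

\bibitem{V} G. X. Viennot. Heaps of pieces, I: basic definitions and combinatorial lemmas. Lecture Notes in Math. 1234, Springer, 1986, 321--350.

\bibitem{WXZ} Y. Wang, G. Xin, Y. Zhang. Inverting the general order sweep map. arXiv:2307.15357.

\end{thebibliography}

\end{document}
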